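\documentclass[11pt]{amsart}
\usepackage[centering,includeheadfoot,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\def\G{\mathcal{G}}
\def\cC{\mathcal{C}}
\def\cS{\mathcal{S}}
\def\eps{\varepsilon}
\DeclareMathOperator{\crn}{cr}

\begin{document}

\centerline{{\Large An Isoperimetric Inequality for Plane Networks,}}
\vskip 2mm
\centerline{{\Large with Applications to Crossing Numbers and Separators}}
\vskip 9mm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
We bound the number of crossings of a plane network from below by the size of its cuts at any one scale.
As a consequence, the crossing number of the $k$-dimensional hypercube is at least $4^k/12-O(k^22^k)$.
The previous lower bounds had leading constants $1/20$ and, using the Harary--Hill formula, $1/16$.
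We also obtain planar separators for every balance ratio $1-a\geq 2/3$. Their size is
$(\sqrt{24a(1-2a)}+o(1))\sqrt n$ for $a\leq 1/4$, and at most $\sqrt{3n}+2$ in the Lipton--Tarjan case $a=1/3$.
The optimal constants in both problems remain open.
The proof iterates a transformation of planar bipartite graphs whose effect on sizes and cuts is given by Euler's formula.
\vskip 5mm

\noindent{\bf Math. Class. No.:} 05C10; 05C62; 68R10
\vskip 7mm

\section{Introduction}\label{sec:Intro}

This paper concerns the number of crossings that a network needs in the plane if all its cuts of a given scale are large.
A \emph{plane network} is a connected plane multigraph $H$ without loops, together with a set $S\subset V(H)$ of \emph{terminals},
such that every other vertex has degree four. These other vertices are called \emph{crossings}, and $h$ denotes their number.
A drawing of a connected graph is the main example.
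We write $d(v)$ for the degree of $v$ and $\delta F$ for the set of edges with exactly one end in $F\subset V(H)$.

Fix $a>0$. Each terminal $v$ carries a mass $m(v)\in[0,a]$ and a price $\lambda(v)\geq 0$.
Both are extended additively to subsets of $S$, and we assume $m(S)>a$.
Our main result states that if, for some $W>0$,
\begin{equation}\label{hyp}
 |\delta F|\ \geq\ W+\lambda(F\cap S)\qquad\text{for all }F\subset V(H)\text{ with }a<m(F\cap S)\leq 2a,
\end{equation}
then
\begin{equation}\label{main}
 h+2\sum_{v\in S}\bigl(d(v)+\lambda(v)\bigr)^2\ \geq\ \frac14\,W\bigl(W+\lambda(S)\bigr).
\end{equation}
For $\lambda=0$ this is an inequality of bisection type.
The new feature is the term $\lambda(S)$.
Condition \eqref{hyp} involves sets of one scale only, which may be small, whereas \eqref{main} collects the price of the whole network.
We apply it to two classical problems.

The first is the crossing number of the hypercube $Q_k$, posed by Eggleton and Guy \cite{EgG} and by Erd\H{o}s and Guy \cite{EG}.
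Faria, de Figueiredo, S\'ykora and Vr\v{t}o \cite{FFSV} proved $\crn(Q_k)\leq\frac{5}{32}4^k$,
and the leading constant was lowered to $\frac{139}{896}$ in \cite{YWWZ}.
In the other direction, S\'ykora and Vr\v{t}o \cite{SV} obtained the constant $\frac1{20}$ in 1993 by routing a complete graph through $Q_k$.
Their argument gives $\frac1{16}$ when combined with the recent proof of the Harary--Hill conjecture \cite{OAI,Balko},
and we know of no better bound. We show that
\begin{equation}\label{cube}
 \crn(Q_k)\ \geq\ \frac{4^k}{12}-2^{k+1}\Bigl(k+\frac23\Bigr)^2\qquad\text{for }k\geq4.
\end{equation}

The second is the constant in the planar separator theorem.
For $0<a\leq1/3$, an \emph{$a$-separation} of a graph on $n$ vertices is a partition of the vertex set into $A,B,C$,
with no edge between $A$ and $B$ and with $|A|,|B|\leq(1-a)n$.
For planar graphs and $a=1/3$, Lipton and Tarjan \cite{LT} found one with $|C|\leq\sqrt8\sqrt n$.
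The constant was reduced to $\sqrt6$ by Djidjev \cite{Dj}, to $\sqrt{4.5}$ by Alon, Seymour and Thomas \cite{AST},
and to about $1.971$ by Djidjev and Venkatesan \cite{DV}. It cannot be below $1.55$ \cite{Dj}.
For $a=1/4$, Spielman and Teng \cite{ST} obtained $1.84$. We prove that one can take
\begin{equation}\label{sep}
 |C|\leq\bigl(c(a)+o(1)\bigr)\sqrt n,\qquad
 c(a):=\begin{cases}\sqrt{24a(1-2a)}&\text{for }0<a\leq 1/4,\\ \sqrt3&\text{for }1/4\leq a\leq1/3.\end{cases}
\end{equation}
Let us stress that \eqref{cube} and \eqref{sep} improve the known bounds but do not close either problem.
We determine neither the asymptotics of $\crn(Q_k)$ nor the optimal separator constant.

The proof of \eqref{main} has three steps:
\begin{enumerate}
\item Show that one class of a planar bipartite graph can be assembled from single vertices by unions,
in such a way that every intermediate set has few more neighbors than elements; see Sections \ref{sec:Aux} and \ref{sec:Bip}.
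\item Reformulate the cuts of a plane graph of maximum degree four in these terms; see Section \ref{subsec:Reform}.
\item Refine the network so that prices become integers and terminals become hard to split, and let the refinement tend to infinity;
see Sections \ref{subsec:Refine} and \ref{subsec:Limit}.
\end{enumerate}
The two applications are derived in Section \ref{sec:Appl}.

Several ingredients have a history.
Lower bounds on crossing numbers from cuts, and the replacement of vertices by grids, are due to Leighton \cite{Le}
and to Pach, Shahrokhi and Szegedy \cite{PSS}.
The latter proved $\crn(G)+\frac1{16}\sum_v d(v)^2\geq\frac1{40}b(G)^2$ for the $\frac13$--$\frac23$ bisection width $b(G)$.
With $\lambda=0$, \eqref{main} gives the factor $\frac14$ instead of $\frac1{40}$, at the cost of a larger degree term.
Assembly by unions is the rooted form of a branch decomposition, whose relation to separators appears in \cite{AST,FT},
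and Lemma \ref{lem:conn} is in the spirit of the connected carvings of Seymour and Thomas \cite{SeT}.
The corner graph of Section \ref{subsec:Corner} is a version of Tutte's triality \cite{Tu},
and of the shift, or T-duality, of plabic graphs \cite{GPW,PSW}. We apply it to graphs that need not be reduced.
Finally, Cossarini \cite{Co} developed the view of crossings as area and cuts as length,
and a quadratic polynomial analogous to the one in \eqref{main} occurs in the local systolic inequality
of Benedetti and Kang for magnetic geodesics \cite{BK}.
Apart from Euler's formula, the only result we quote in the proofs is the edge-isoperimetric theorem for the hypercube.

\section{An auxiliary Lemma}\label{sec:Aux}

Let $\Gamma$ be a finite bipartite multigraph with classes $L$ and $R$.
For $A\subset L$ let $N(A)\subset R$ be its set of neighbors, and define its \emph{surplus} by
\[
 \sigma(A):=|N(A)|-|A|.
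\]
For an integer $t\geq0$ we denote by $\G_t=\G_t(\Gamma)$ the smallest family of subsets of $L$ that contains
\begin{itemize}
\item the empty set and every singleton of surplus at most $t$,
\item the set $A\cup B$, whenever $A,B\in\G_t$ and $\sigma(A\cup B)\leq t$.
\end{itemize}
A nonempty set $A\subset L$ is \emph{connected} if $A\cup N(A)$ induces a connected subgraph.
Every subset of $L$ splits into connected components. Their neighborhoods are pairwise disjoint, so $\sigma$ is additive over components.
The following lemma allows us to work with connected sets only.

\begin{lemma}\label{lem:conn}
Assume that $L$ contains no isolated vertex, and let $s\geq0$ be an integer.
Let $\cC$ be a family of connected subsets of $L$ such that
\begin{itemize}
\item[(i)] all singletons belong to $\cC$;
\item[(ii)] $\sigma(A)\geq0$ for all $A\in\cC$;
\item[(iii)] if $A,B\in\cC$, the set $A\cup B$ is connected and $\sigma(A\cup B)\leq s$, then $A\cup B\in\cC$.
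\end{itemize}
Then every component of every member of $\G_s$ belongs to $\cC$.
\end{lemma}

\begin{proof}
Call $A\subset L$ \emph{good} if $\sigma(A)\leq s$ and all components of $A$ belong to $\cC$.
By (ii), any union of components of a good set is good.
In view of (i), it suffices to prove that $A\cup B$ is good whenever $A$ and $B$ are good and $\sigma(A\cup B)\leq s$.

Suppose that $B$ is partitioned into two nonempty unions of components $B_1,B_2$.
Then $N(B_1)\cap N(B_2)=\emptyset$, and therefore
\begin{equation}\label{modular}
 \sigma(A\cup B_1)+\sigma(A\cup B_2)=\sigma(A)+\sigma(A\cup B)\leq 2s.
\end{equation}
So we may number the parts such that $\sigma(A\cup B_1)\leq s$, and add first $B_1$ and then $B_2$ to $A$.
By induction on the number of components of $B$, it remains to treat connected $B$.

A component of $A$ that shares no neighbor with $B$ is a component of $A\cup B$ and belongs to $\cC$.
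By (ii), discarding it does not increase $\sigma(A\cup B)$.
Hence we may assume that every component of $A$ shares a neighbor with $B$, and we use induction on their number.
If there is at most one, the claim is trivial or follows from (iii).
Otherwise we partition $A$ into two nonempty unions of components $A_1,A_2$.
By \eqref{modular}, with the roles of $A$ and $B$ exchanged, we may assume $\sigma(B\cup A_1)\leq s$.
The set $B\cup A_1$ is connected, and it is good by the induction hypothesis.
A second application of the hypothesis shows that $(B\cup A_1)\cup A_2$ is good.
\end{proof}

\section{The planar bipartite setting}\label{sec:Bip}

In this section $\Gamma$ is connected and planar, and every vertex of $L$ has degree at most three, counted with multiplicity.
We put
\[
 T:=\#\{q\in L:\ d(q)=3\},\qquad \kappa:=|L|-|R|.
\]
Our aim is to show that $L\in\G_t$ once $T\leq 2(t-1)(t+\kappa)$.
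We use two operations. The first removes sets of small surplus, and the second lowers $t$ by one.

\subsection{Contraction of sets of surplus one}\label{subsec:Contr}

Let $Z\subsetneq L$ be connected with $\sigma(Z)=1$.
Contract the subgraph induced by $Z\cup N(Z)$ to a single vertex $z$, and place $z$ in the class $R$.
The result $\Gamma/Z$ is connected, planar and bipartite, and it has fewer edges than $\Gamma$.
The degrees of the vertices in $L\setminus Z$ are unchanged, so $T$ does not increase.
Since $|N(Z)|=|Z|+1$, the number $\kappa$ is unchanged as well.

\begin{lemma}\label{lem:contr}
Assume that $Z$ and all singletons belong to $\G_t(\Gamma)$.
If $L\setminus Z\in\G_t(\Gamma/Z)$, then $L\in\G_t(\Gamma)$.
\end{lemma}

\begin{proof}
For $A\subset L\setminus Z$ put $\widehat A:=A\cup Z$ if $z$ is a neighbor of $A$ in $\Gamma/Z$, and $\widehat A:=A$ otherwise.
The map $A\mapsto\widehat A$ preserves unions.
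Because $\sigma(Z)=1$, the surplus of $\widehat A$ in $\Gamma$ equals the surplus of $A$ in $\Gamma/Z$.
The image of a singleton $\{q\}$ is $\{q\}$ or $\{q\}\cup Z$.
Consequently, the map sends $\G_t(\Gamma/Z)$ into $\G_t(\Gamma)$.
Since $\Gamma/Z$ is connected, the image of $L\setminus Z$ is $L$.
\end{proof}

\subsection{The corner graph}\label{subsec:Corner}

Assume now that $\Gamma$ is simple, that $L\neq\emptyset$, and that all vertices of $L$ have degree three, so that $T=|L|$.
Embed $\Gamma$ in the sphere. By Euler's formula the number of faces is
\begin{equation}\label{faces}
 f=2+3T-|L|-|R|=T+\kappa+2.
\end{equation}
Each face is bounded by a closed walk $q_1p_1q_2p_2\dots q_\ell p_\ell$ with $q_i\in L$ and $p_i\in R$, possibly with repeated vertices.
We have $\ell\geq2$, since $\Gamma$ is simple and is not a single edge.
Inside the face we draw a path on new vertices,
\[
 u_1\,w_1\,u_2\,w_2\dots w_{\ell-1}\,u_\ell ,
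\]
running along the boundary, and we join $u_i$ to $q_i$.
We call $u_i$ a \emph{corner}, with \emph{owner} $\pi(u_i):=q_i$, and we call the $w_i$ \emph{links}.
After doing this in every face, we delete the class $R$ and all edges of $\Gamma$.
This gives the \emph{corner graph} $\Gamma'$. Its class $L'$ consists of the corners, and its class $R'$ consists of $L$ and the links.
Quantities belonging to $\Gamma'$ are marked by a prime.

\begin{lemma}\label{lem:count}
The graph $\Gamma'$ is connected, planar and bipartite, the vertices of $L'$ have degree two or three, and
\[
 \kappa'=\kappa+2,\qquad T'=T-2\kappa-4.
\]
\end{lemma}

\begin{proof}
Planarity and the degrees are clear from the construction.
Two vertices of $L$ that are consecutive in the cyclic order around a vertex of $R$ lie on a common face, so they are joined by a path in $\Gamma'$.
Since $\Gamma$ is connected, so is $\Gamma'$.
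There are $3T$ corners and $3T-f$ links, whence $\kappa'=3T-(4T-f)=f-T$.
Exactly two corners of each face have degree two, whence $T'=3T-2f$. Now insert \eqref{faces}.
\end{proof}

\begin{lemma}\label{lem:lift}
Let $A'\subset L'$ be connected and $A:=\pi(A')$. Then $A$ is connected in $\Gamma$. If $A\neq L$, then
\[
 \sigma(A)\leq\sigma'(A')+1.
\]
\end{lemma}

\begin{proof}
If two corners have a common neighbor in $\Gamma'$, their owners coincide or have a common neighbor in $\Gamma$. Hence $A$ is connected.

Let $g$ be the number of faces all of whose corners belong to $A'$.
In such a face, the number of links adjacent to $A'$ is one less than the number of corners.
In any other face, the number of links adjacent to $A'$ is at least the number of corners in $A'$.
The remaining neighbors of $A'$ are the elements of $A$. Therefore
\begin{equation}\label{lift1}
 \sigma'(A')\geq|A|-g.
\end{equation}
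The plane subgraph of $\Gamma$ induced by $A\cup N(A)$ is connected and has $3|A|$ edges.
By Euler's formula it has $2+|A|-\sigma(A)$ faces.
It contains all boundary edges of the $g$ faces above, so these are faces of the subgraph.
There is at least one more face, namely one containing a vertex of $L\setminus A$.
Thus $g+1\leq2+|A|-\sigma(A)$, and the claim follows from \eqref{lift1}.
\end{proof}

\subsection{Assembly by sets of small surplus}\label{subsec:Assembly}

We can now prove the main result of this section.

\begin{theorem}\label{thm:bip}
Let $\Gamma$ be a connected planar bipartite multigraph in which all vertices of $L$ have degree at most three.
Let $t\geq1$ be an integer with $t+\kappa\geq0$ and
\begin{equation}\label{Tbound}
 T\leq2(t-1)(t+\kappa).
\end{equation}
Then $L\in\G_t$.
\end{theorem}

\begin{proof}
Take a counterexample with $t$ minimal and, subject to this, with the fewest edges.
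All singletons belong to $\G_t$, because their surplus is at most $2$, and at most $1$ if $t=1$, when $T=0$.
In particular $|L|\geq2$, and $\sigma(L)=-\kappa\leq t$.
Deleting one of two parallel edges changes neither $\sigma$ nor $\kappa$, and it does not increase $T$. So $\Gamma$ is simple.

We first claim that
\begin{equation}\label{two}
 \sigma(Z)\geq2\qquad\text{for every connected }Z\in\G_t.
\end{equation}
Suppose that $Z\in\G_t$ is connected with $\sigma(Z)\leq1$.
Since $L\notin\G_t$ and $\Gamma$ is connected, some $q\in L\setminus Z$ has a neighbor in $N(Z)$.
Adding $q$ to $Z$ increases the surplus by at most one.
So if $\sigma(Z)\leq0$, then $Z\cup\{q\}$ is again a connected member of $\G_t$ with surplus at most one.
Repeating this, we arrive at a set $Z$ with $\sigma(Z)=1$.
The graph $\Gamma/Z$ satisfies the hypotheses of the theorem and has fewer edges, so it satisfies the conclusion.
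Lemma \ref{lem:contr} gives $L\in\G_t$, a contradiction. This proves \eqref{two}.

Applying \eqref{two} to singletons, we see that all vertices of $L$ have degree three. Hence $T>0$ and $t\geq2$.
By Lemma \ref{lem:count}, the corner graph satisfies $(t-1)+\kappa'=t+\kappa+1\geq0$ and
\[
 T'\leq2(t-1)(t+\kappa)-2\kappa-4=2(t-2)\bigl((t-1)+\kappa'\bigr).
\]
The minimality of $t$ yields $L'\in\G_{t-1}(\Gamma')$.

Let $\cC$ be the family of connected sets $A'\subset L'$ with $\pi(A')\in\G_t(\Gamma)$.
We check the hypotheses of Lemma \ref{lem:conn} in $\Gamma'$, with $s=t-1$. Condition (i) is clear.
If $A'\in\cC$, then $\pi(A')\neq L$, so Lemma \ref{lem:lift} and \eqref{two} give $\sigma'(A')\geq1$. This proves (ii).
For (iii), let $A',B'\in\cC$ have a connected union of surplus at most $t-1$.
Then $\pi(A')\cup\pi(B')$ has surplus at most $t$, either by Lemma \ref{lem:lift} or because it equals $L$.
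Thus it belongs to $\G_t(\Gamma)$, as required.

Since $L'$ is connected, Lemma \ref{lem:conn} shows that $L'\in\cC$. This means $L\in\G_t(\Gamma)$, a contradiction.
\end{proof}

\section{Plane networks}\label{sec:Net}

\subsection{Reformulation for graphs of maximum degree four}\label{subsec:Reform}

Let $K$ be a connected plane multigraph without loops, with $\nu\geq2$ vertices and maximum degree at most four.
For $X\subset V(K)$ let $E(X)$ be the set of edges with at least one end in $X$, and put
\begin{equation}\label{tau}
 \tau(X):=|E(X)|-2|X|=\frac12\Bigl(|\delta X|-\sum_{x\in X}\bigl(4-d(x)\bigr)\Bigr),\qquad
 \kappa:=2\nu-|E(K)|\geq0.
\end{equation}

\begin{proposition}\label{prop:four}
Let $t\geq1$ be an integer with $\nu\leq(t-1)(t+\kappa)$.
Let $\cS$ be a family of subsets of $V(K)$ that contains the empty set and all singletons, but not $V(K)$.
Then there are $X_1,X_2\in\cS$ with
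\[
 X_1\cup X_2\notin\cS\qquad\text{and}\qquad\tau(X_1\cup X_2)\leq t.
\]
\end{proposition}

\begin{proof}
We define a bipartite graph $\Gamma$ with $R:=E(K)$.
For a vertex $x$, number the edges at $x$ in cyclic order as $e_1,\dots,e_{d(x)}$.
Put two vertices $q_x,q_x^*$ into $L$. Join $q_x$ to $e_1,e_2,e_3$ and $q_x^*$ to $e_1,e_3,e_4$, omitting the edges that do not exist.
These connections can be drawn without crossings in a small disc around $x$, so $\Gamma$ is planar.
It is connected, because $K$ is connected and $q_x,q_x^*$ share the neighbor $e_1$.
We have $|L|-|R|=\kappa$ and $T\leq2\nu$, so Theorem \ref{thm:bip} gives $L\in\G_t$.

For $A\subset L$ let $X(A)$ be the set of all $x$ with $q_x\in A$ or $q_x^*\in A$. This map preserves unions.
If $A$ contains exactly one of $q_x,q_x^*$, then adding the other one adds at most one neighbor, so it does not increase the surplus.
Completing all pairs in this way, we obtain $\tau(X(A))\leq\sigma(A)$.

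If the conclusion were false, induction over the definition of $\G_t$ would give $X(A)\in\cS$ for all $A\in\G_t$.
For $A=L$ this is a contradiction.
\end{proof}

\subsection{Refinement of the network}\label{subsec:Refine}

We return to the plane network $H$ of Section \ref{sec:Intro}, and assume for the moment that the prices are rational.
The assumptions on the masses imply $|S|\geq2$.
Let $M$ be a positive even integer such that all $M\lambda(v)$ are even integers.
We construct a plane graph $K$ from $H$.

Each edge of $H$ is replaced by $M$ parallel arcs.
At a crossing $x$, opposite bundles are joined to each other, so that $x$ becomes an $M\times M$ grid.
The edges of $H$ decompose into open or closed trails that go straight through the crossings.
We orient each trail and label its arcs by $1,\dots,M$ from left to right.
Let $x_i$ be the vertex of the grid of $x$ in which the two strands labelled $i$ meet.

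Each terminal $v$ is replaced by a \emph{terminal grid} with $s_v$ columns and $2s_v$ rows, where
\[
 s_v:=M\bigl(d(v)+\lambda(v)\bigr).
\]
The $Md(v)$ arcs ending at $v$ are attached, in their cyclic order, to the top vertices of distinct columns.
The top vertices of the other $M\lambda(v)$ columns are called \emph{free}.
On each of the left, right and bottom sides of the grid we group the vertices into consecutive pairs,
and join each pair by an additional edge drawn outside the grid.

The graph $K$ is connected and has no loops.
Its free vertices have degree three, and all other vertices have degree four.
If $\Phi$ denotes the set of free vertices, then in the notation of \eqref{tau},
\begin{equation}\label{sizes}
 \nu=M^2\Bigl(h+2\sum_{v\in S}\bigl(d(v)+\lambda(v)\bigr)^2\Bigr),\qquad
 \kappa=\frac M2\lambda(S),\qquad
 2\tau(X)=|\delta X|-|X\cap\Phi|.
\end{equation}

For $X\subset V(K)$, let $c_v(X)$ be the number of edges of $\delta X$ that lie in a row or a column of the terminal grid of $v$.
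A row or column is \emph{uncut} if it has no edge in $\delta X$.
If $c_v(X)<s_v$, there are an uncut row and an uncut column, and hence all uncut rows lie on the same side of $X$.
We define
\begin{align*}
 I(X)&:=\{v\in S:\ c_v(X)<s_v\text{ and the uncut rows of $v$ lie in }X\},\\
 O(X)&:=\{v\in S:\ c_v(X)<s_v\text{ and the uncut rows of $v$ lie outside }X\},
\end{align*}
and $J(X):=S\setminus O(X)$. Clearly $I(X)\subset J(X)$.

\begin{lemma}\label{lem:round}
The following statements hold.
\begin{itemize}
\item[(i)] $I(X_1\cup X_2)\subset J(X_1)\cup J(X_2)$ for all $X_1,X_2\subset V(K)$.
\item[(ii)] If $I(X)\subset Y\subset J(X)$, there is a set $F\subset V(H)$ with $F\cap S=Y$ and
\[
 M\bigl(|\delta F|-\lambda(Y)\bigr)\leq2\tau(X).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $v\in O(X_1)\cap O(X_2)$. Each of the two sets cuts fewer than $s_v$ of the $2s_v$ rows.
So some row is uncut by both, and it lies outside $X_1\cup X_2$. Thus $v\notin I(X_1\cup X_2)$, which proves (i).

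For (ii), call a column of $v$ \emph{wrong} if its top vertex lies in $X$ while $v\notin Y$, or lies outside $X$ while $v\in Y$.
The terminal $v$ has at most $c_v(X)$ wrong columns.
This is trivial if $c_v(X)\geq s_v$.
Otherwise $v\in I(X)\subset Y$ or $v\in O(X)\subset S\setminus Y$.
In either case the top vertex of a wrong column is on the side opposite to an uncut row, so that column contains an edge of $\delta X$.

For $i=1,\dots,M$ put
\[
 F_i:=Y\cup\{x\in V(H)\setminus S:\ x_i\in X\}.
\]
For an edge $e$ of $H$, let $P_{e,i}$ be the path in $K$ that follows the strand labelled $i$ along $e$.
It ends at $x_i$ if the corresponding end of $e$ is a crossing $x$, and at the top vertex of a column if that end is a terminal.
These paths are pairwise edge-disjoint and use no edge of a terminal grid. Each column meets at most one of them.

If $e\in\delta F_i$, then $P_{e,i}$ contains an edge of $\delta X$ or ends at a wrong column.
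Moreover, $|X\cap\Phi|$ is at most $M\lambda(Y)$ plus the number of wrong columns with a free top vertex.
No wrong column is counted twice, and therefore
\[
 \sum_{i=1}^M|\delta F_i|+|X\cap\Phi|\leq|\delta X|+M\lambda(Y).
\]
By \eqref{sizes}, the set $F_i$ with the smallest boundary has the required property.
\end{proof}

\subsection{Passage to the limit}\label{subsec:Limit}

\begin{theorem}\label{thm:main}
Let $H$ be a plane network with terminal set $S$ and $h$ crossings.
Let $a,W>0$, let $m:S\to[0,a]$ satisfy $m(S)>a$, and let $\lambda:S\to[0,\infty)$.
Then \eqref{hyp} implies \eqref{main}.
\end{theorem}

\begin{proof}
Decreasing the prices preserves \eqref{hyp}, so by continuity we may assume that they are rational.
Let $K$ be the refinement for a large admissible $M$, and put $t:=\lceil MW/2\rceil-1$, so that $2t<MW$.
We claim that
\begin{equation}\label{claim}
 \nu>(t-1)(t+\kappa).
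\end{equation}

Suppose not, and let $\cS$ be the family of all $X\subset V(K)$ with $m(J(X))\leq a$.
If $|X|\leq1$, then $|J(X)|\leq1$, so $X\in\cS$. On the other hand $J(V(K))=S$, so $V(K)\notin\cS$.
Proposition \ref{prop:four} provides $X=X_1\cup X_2$ with $X_1,X_2\in\cS$, with $m(J(X))>a$ and with $\tau(X)\leq t$.
By Lemma \ref{lem:round}(i) we have $m(I(X))\leq2a$.

Starting from $I(X)$, add elements of $J(X)$ one at a time, stopping as soon as the mass exceeds $a$.
This yields a set $Y$ with $I(X)\subset Y\subset J(X)$ and $a<m(Y)\leq2a$.
Lemma \ref{lem:round}(ii) gives $F\subset V(H)$ with $F\cap S=Y$ and $|\delta F|-\lambda(Y)\leq2t/M<W$.
This contradicts \eqref{hyp} and proves \eqref{claim}.

Finally, we divide \eqref{claim} by $M^2$, insert \eqref{sizes} and let $M\to\infty$.
\end{proof}

\begin{remark}
The following heuristic is not used in any proof, but it explains the form of \eqref{main}.
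An arrangement of $k$ random great circles has about $h=k^2$ crossings.
The boundary of a cap covering a fraction $x$ of the sphere meets the circles about $4k\sqrt{x(1-x)}$ times.
For a uniformly spread total price $\Lambda$, the number $W:=\max_x\bigl(4k\sqrt{x(1-x)}-\Lambda x\bigr)$ satisfies $W(W+\Lambda)=4k^2$.
\end{remark}

\section{Applications}\label{sec:Appl}

\subsection{Crossing numbers}\label{subsec:Cross}

\begin{proposition}\label{prop:cross}
Let $G$ be a connected graph on $n$ vertices, and let $1\leq a<n$, $W>0$ and $\lambda\geq0$.
If $|\delta Y|\geq W+\lambda|Y|$ for all $Y\subset V(G)$ with $a<|Y|\leq2a$, then
\[
 \crn(G)+2\sum_{v\in V(G)}\bigl(d(v)+\lambda\bigr)^2\geq\frac14W(W+\lambda n).
\]
\end{proposition}

\begin{proof}
Take an optimal drawing, in which no edge crosses itself and no three edges pass through a common crossing.
Turning the crossings into vertices gives a plane network $H$ with $S=V(G)$ and $h=\crn(G)$.
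The edges of $G$ correspond to edge-disjoint paths of $H$.
Hence the boundary of any $F\subset V(H)$ in $H$ is at least as large as the boundary of $F\cap S$ in $G$.
Apply Theorem \ref{thm:main} with unit masses and constant price $\lambda$.
\end{proof}

\begin{theorem}\label{thm:cube}
The hypercube satisfies \eqref{cube} for every $k\geq4$.
\end{theorem}

\begin{proof}
Let $b_k(y)$ be the least size of the edge boundary of a set of $y$ vertices in $Q_k$, and put $n:=2^k$.
By the theorem of Harper and Bernstein \cite{Ha,Be}, the minimum is attained by the first $y$ vertices in binary order.
Taking complements, and noting that this set lies in a facet when $y\leq n/2$, we get
\[
 b_k(y)=b_k(n-y),\qquad\text{and}\qquad b_k(y)=y+b_{k-1}(y)\quad\text{for }y\leq n/2.
\]
In particular, in every dimension, $b_k(y)\geq y$ for $y\leq n/2$ and $b_k(y)\geq2y$ for $y\leq n/4$.

For $3n/16\leq y\leq n/4$ these relations give
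\[
 b_k(y)=2y+b_{k-2}(n/4-y)\geq2y+2(n/4-y)=n/2.
\]
For $n/4\leq y\leq3n/8$ they give
\[
 b_k(y)=y+b_{k-1}(n/2-y)=n/2+b_{k-2}(y-n/4)\geq n/4+y.
\]
In both ranges $b_k(y)\geq n/3+2y/3$.
So Proposition \ref{prop:cross} applies with $a=3n/16$, $W=n/3$ and $\lambda=2/3$.
Then $\frac14W(W+\lambda n)=n^2/12$, which proves \eqref{cube}.
\end{proof}

\begin{remark}
The factor $\frac14$ in Proposition \ref{prop:cross} cannot be raised above $\frac{81}{256}$.
Indeed, $K_n$ satisfies the hypothesis with $a=n/3$, $\lambda=0$ and $W=2n^2/9$, while $\crn(K_n)\leq n^4/64$.
For a connected simple $d$-regular graph with $e$ edges and large $d$, the choice $a=2d/9$, $\lambda=d/3$, $W=8d^2/81$
gives $\crn(G)\geq(\frac{16}{243}-o(1))e^3/n^2$.
This is weaker than the constant $\frac2{27}$ recently obtained in the crossing lemma \cite{CL}.
Proposition \ref{prop:cross} is most useful for graphs which, like the hypercube, have no dense subgraphs.
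\end{remark}

\subsection{Planar separators}\label{subsec:Sep}

\begin{theorem}\label{thm:sep}
Every planar graph on $n$ vertices has a $\frac13$-separation with $|C|\leq\sqrt{3n}+2$.
For fixed $a\in(0,1/4]$, it has an $a$-separation with
$|C|\leq\bigl(\sqrt{24a(1-2a)}+o(1)\bigr)\sqrt n$ as $n\to\infty$.
In particular, \eqref{sep} holds.
\end{theorem}

\begin{proof}
For $n\leq5$ we can take $C=V(G)$, so let $n\geq6$. After adding edges, we may assume that $G$ is a simple plane triangulation.
Let $H$ be its medial graph. The vertices of $H$ are the $3n-6$ edges of $G$,
and two of them are joined whenever they are consecutive around a vertex of $G$.
The graph $H$ is connected, plane and $4$-regular, and it has no loops.

For $F\subset V(H)=E(G)$, let $V(F)$ be the set of ends of the edges in $F$.
Let $C$ consist of those vertices of $V(F)$ that are also incident with an edge outside $F$,
and put $A:=V(F)\setminus C$ and $B:=V(G)\setminus V(F)$.
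No edge joins $A$ to $B$. Around each vertex of $C$, membership in $F$ changes at least twice. Hence
\begin{equation}\label{medial}
 |C|\leq\tfrac12|\delta F|.
\end{equation}

For the first statement we apply Proposition \ref{prop:four} to $K=H$, with $\kappa=0$ and $t=\lceil\sqrt{3n}+1/2\rceil$,
and to the family of all $F$ with $|V(F)|\leq n/3$.
We obtain a set $F$ with $n/3<|V(F)|\leq2n/3$ and $\frac12|\delta F|\leq t$. By \eqref{medial}, this proves the first statement.

Now let $a\leq1/4$ and fix $\eps\in(0,1/12)$. The constants in the $O$-terms below depend only on $a$.
Assign each vertex of $G$ to one incident edge, and let $\mu(F)$ be the number of vertices assigned to edges in $F$.
Then
\begin{equation}\label{mu}
 |A|\leq\mu(F)\leq|V(F)|.
\end{equation}
Put $\rho:=\lceil n^{1/4}\rceil$ and partition $V(H)$ into connected pieces with between $\rho$ and $4\rho$ vertices.
To do so, root a spanning tree of $H$ at a leaf and repeatedly remove a minimal subtree of descendants with at least $\rho$ vertices.
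Whatever remains at the end is attached to the last piece.
Choose one terminal $v$ in each piece, and let $m(v)\leq8\rho$ be the $\mu$-measure of that piece.
This makes $H$ a plane network with $m(S)=n$ and $|S|=O(n^{3/4})$.
A piece that meets both $F$ and its complement contains an edge of $\delta F$, so
\begin{equation}\label{discr}
 |\mu(F)-m(F\cap S)|\leq8\rho\,|\delta F|.
\end{equation}

Define
\[
 W_0:=\sqrt{\frac{24an}{1-2a}},\qquad\Lambda:=\frac{12n}{W_0}-W_0,\qquad
 W:=W_0+\eps\sqrt n,\qquad\lambda(v):=\frac{\Lambda\,m(v)}{n}.
\]
Since $a\leq1/4$ we have $\Lambda\geq0$, and a direct calculation shows that
\[
 W_0(W_0+\Lambda)=12n,\qquad W_0+2a\Lambda=2\sqrt{24a(1-2a)n}.
\]
The prices are $O(n^{-1/4})$, so the left-hand side of \eqref{main} is at most $3n+O(n^{3/4})$.
Its right-hand side is at least $(3+\eps^2/4)n$. Thus \eqref{main} fails for large $n$.
By Theorem \ref{thm:main}, applied with the mass threshold $(a+\eps)n$, there is a set $F$ with
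\[
 (a+\eps)n<m(F\cap S)\leq2(a+\eps)n,\qquad|\delta F|<W+2(a+\eps)\Lambda.
\]
In particular $|\delta F|=O(\sqrt n)$, and \eqref{discr} gives $an\leq\mu(F)\leq(2a+3\eps)n$ for large $n$.
By \eqref{mu}, both $|A|$ and $|B|$ are at most $(1-a)n$. By \eqref{medial},
\[
 |C|\leq\sqrt{24a(1-2a)n}+O(\eps\sqrt n).
\]
Since $\eps$ can be taken arbitrarily small, the second statement follows.
\end{proof}

\end{document}
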